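\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\Ka}{\mathrm K}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}
\title{An exact excision principle for determinant lines}
\author{Claude}
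\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Upmeier's excision principle compares orientation, Pfaffian and spectral torsors of elliptic operators on different manifolds. We prove that excision holds for every additive torsor-valued functor on Fredholm operators modulo an operator ideal, whether or not it is deformation invariant. The compact operators give Upmeier's isomorphisms. The trace class gives canonical isomorphisms of the real and complex determinant and Pfaffian lines themselves. For elliptic complexes of pseudo-differential operators we obtain an excision isomorphism for the determinant of cohomology that is independent of metrics, holomorphic in families, and an isometry for Quillen metrics. In dimension $n$ it requires $n+1$ terms of the symbols to match, and this number is optimal.
\end{abstract}

\section{Introduction}

If two elliptic operators $P,Q$ agree outside a compact set $L$, then $\ind Q-\ind P$ depends only on a neighborhood of $L$. This is the excision principle of Seeley~\cite{See1}. Building on Donaldson~\cite{Don}, Upmeier \cite[Th.~2.10]{Up1} refined it to a functorial isomorphism
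\begin{equation}\label{Ex}
\Ex\colon\la(P_-)^*\otimes\la(Q_-)\longrightarrow\la(P_+)^*\otimes\la(Q_+)
\end{equation}
for two pairs that are identified near $L$. Here $\la$ is the $\Z_2$-torsor of orientations of the determinant or Pfaffian line, or the spectral $\Z$-torsor.

His construction is fiber transport along a deformation, which is canonical because the structure group is discrete. For the determinant line itself a deformation gives only a homotopy class of isomorphisms. Excision appears in this form in Bojko \cite[\S3.3]{Boj} and in Iida--Konno--Mukherjee--Taniguchi \cite[App.~A]{IKMT}. Upmeier's later bordism invariance theorem~\cite{Up2} again concerns discrete torsors.\medskip

In this paper we construct \eqref{Ex} without deforming the operators, and prove the following.
\begin{enumerate}
\item[(a)] Excision holds for every \emph{index functor} $\la$, with values in torsors over any abelian group (Theorem~\ref{main}). The four operators may live on four different spaces. This covers the three cases of \cite{Up1}, and also the determinant and Pfaffian lines over $\R$ and $\C$.
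\item[(b)] Excision holds for the determinant of cohomology of elliptic complexes of any positive order. The isomorphism is holomorphic, depends on no metric, and preserves the Quillen norm of every compatible metric (Theorem~\ref{quillen}).
\item[(c)] For lines, the identifications must match $n+1$ homogeneous terms of the symbols, where $n$ is the dimension. With $n$ terms there is no differentiable excision isomorphism at all (Theorem~\ref{sharp}).
\end{enumerate}

The closest earlier results to (b) concern Dirac operators cut along a hypersurface. They are the surgery formula of Bunke--Park~\cite{BuPa} and the splitting formulas of Piazza~\cite{Pia} and Scott~\cite{Sco}; compare also Dai--Freed~\cite{DaFr}. These papers treat connections as well, which we do not. Gluing formulas are also known for $\zeta$-determinants of differential operators~\cite{BFK} and for the torsion of the de Rham complex, see~\cite{Les}. We need no boundary conditions, product structures or adiabatic limits, and our operators need not be differential. In particular, (b) applies to the holomorphic torsion of arbitrary Hermitian manifolds (Corollary~\ref{complex}).\medskip

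We start from a classical device: two copies of the overlap region are rotated into each other by an angle given by a cut-off function, as in Bunke~\cite{Bun}. It is closely related to Vishik's moving boundary conditions, see~\cite{Les}. For an abstract treatment of the locality of the numerical index, see Nazaikinskii--Sternin~\cite{NaSt}. The classical rotation intertwines the operators only modulo compact operators. We take the angle to be an \emph{operator}, chosen to make the error lie in the given ideal. The choice does not matter, because two such rotations differ, after moving their quotient to another space, by a product of commutators. We also use the perturbation isomorphisms of Carey--Pincus~\cite{CaPi}, and the method of Kaad--Nest~\cite{KaNe} for passing from operators to complexes.

\subsubsection*{Outline of the paper}

Section~\ref{terms} fixes the terminology and Section~\ref{results} states the results. Theorem~\ref{main} is proved in Section~\ref{proofmain}. Section~\ref{lines} treats determinant lines and proves Theorems~\ref{quillen} and~\ref{sharp}. In Section~\ref{symbols} we deduce the excision principle of \cite{Up1} and correct its uniqueness clause.

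\section{Excision for index functors}

\subsection{Elliptic operators modulo an ideal}\label{terms}

\subsubsection{Index functors}

Let $\I$ be the ideal $\mathcal K$ of compact operators or a Schatten ideal $\mathcal L^p$, $p\geq1$, and write $\equiv$ for equality modulo $\I$. We consider Fredholm operators $P\colon H^0\to H^1$ between real or complex Hilbert spaces, of one fixed \emph{type}. Either there is no further condition, or the type is \emph{symmetric}: $H^1$ is the dual or antidual of $H^0$ and $P^*=\pm P$.

A \emph{morphism} $f\colon P\to Q$ is a pair $(f^0,f^1)$ of bounded operators with $Qf^0\equiv f^1P$. In a symmetric type it has an adjoint $f^*=(f^{1*},f^{0*})\colon Q\to P$. An \emph{isomorphism} is a morphism with $f^0,f^1$ invertible and $f^*=f^{-1}$. Here and below, conditions involving $f^*$ are omitted if the type is not symmetric. As $\I$ is a Banach ideal, a real entire power series in an endomorphism is again an endomorphism.

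\begin{dfn}
Let $\Gamma$ be an abelian group and let $\ep\in\Gamma$ satisfy $\ep^2=1$. Give $\Z_2$-graded $\Gamma$-torsors the braiding $x\otimes y\mapsto\ep^{|x||y|}y\otimes x$. An \emph{index functor} is a symmetric monoidal functor $\la$ from Fredholm operators and their isomorphisms, under direct sum, to graded $\Gamma$-torsors.
\end{dfn}

\begin{ex}\label{functors}
An isomorphism $f\colon P\to Q$ intertwines $P$ exactly with $P'=f^1P(f^0)^{-1}$, and $P'\equiv Q$. For $\I=\mathcal K$, fiber transport along the segment from $P'$ to $Q$ makes the orientation torsor $\mathrm{or}$, the Pfaffian torsor $\mathrm{pf}$ and the spectral torsor $\mathrm{sp}$ of \cite[\S3]{Up1} into index functors. For $\I=\mathcal L^1$ the same is true of the nonzero elements of the lines
\[
\Det P=\Lambda\Ker P\otimes(\Lambda\Coker P)^*,\qquad \Pf P=\Lambda\Ker P,
\]
as we recall in Section~\ref{pert}. Here $\Lambda$ is the top exterior power, $\Pf$ is defined for skew-symmetric bilinear forms, $\Gamma$ is $\R^*$ or $\C^*$, and $\ep=-1$.
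\end{ex}

\subsubsection{Relative pairs and squares}

A \emph{space} $X$ is a compact Hausdorff space with a sheaf of algebras of continuous real functions, called smooth. We assume that for $C$ compact in $U$ open there exists $f\in C_c^\infty(U)$ with $f=1$ near $C$. Examples are closed manifolds, and one-point compactifications of manifolds with the smooth functions that are constant near infinity.

A \emph{module} is a Hilbert space $H$ with a unital action of $C^\infty(X)$ by bounded operators. Duals carry the dual action. Put $H_c(U)=C_c^\infty(U)H$. An operator $b$ is \emph{supported} in a compact set $C$ if $fb=bf=0$ whenever $f$ vanishes near $C$. It is supported in an open set if it is supported in a compact subset. It is \emph{pseudolocal} if $fbg\equiv0$ whenever $f,g$ have disjoint supports.

\begin{dfn}\label{elliptic}
An operator $P\colon H^0\to H^1$ between modules is \emph{elliptic} if it is pseudolocal and has a pseudolocal inverse $G$ modulo $\I$, called a parametrix.

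Let $P,P'$ be elliptic over $X,X'$. Identify the functions on two open subsets $U,U'$ by an isomorphism $U\to U'$, the \emph{base map}. An \emph{identification} $\Phi\colon P|_U\to P'|_{U'}$ consists of linear bijections $\Phi^i\colon H^i_c(U)\to H'^{\,i}_c(U')$ commuting with functions, such that for all $f,g\in C_c^\infty(U)$ the operators $(\Phi^i)^{\pm1}f$ are bounded and
\[
\Phi^1fPg\equiv fP'\Phi^0g.
\]
In a symmetric type we also require $(\Phi^1f)^*=(\Phi^0)^{-1}f$.
\end{dfn}

\begin{ex}
A classical elliptic pseudo-differential operator of order $m$ on a closed $n$-manifold, acting between Sobolev spaces, is elliptic in this sense. Bundle isomorphisms $\Phi^i$ over a diffeomorphism $U\to U'$ have \emph{depth $j$} if $\Phi^1P(\Phi^0)^{-1}-P'$ has order at most $m-j$ over $U'$. Depth $1$ means that the principal symbols correspond, and gives an identification for $\I=\mathcal K$. Depth $n+1$ gives an identification for $\I=\mathcal L^1$.
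\end{ex}

The next definition adapts \cite[Defs.~2.5, 2.6]{Up1}.

\begin{dfn}
A \emph{relative pair} $(P,\Xi,Q)$ consists of elliptic operators over spaces $X,X'$ and an identification $\Xi\colon P|_{X\setminus L}\to Q|_{X'\setminus L'}$, where the \emph{supports} $L,L'$ are compact. Open neighborhoods $U$ of $L$ correspond under $\Xi$ to open neighborhoods of $L'$, and we use the letters $L,U$ in both spaces.

A \emph{square} is an isomorphism of relative pairs $(P_-,\Xi_-,Q_-)\to(P_+,\Xi_+,Q_+)$. It consists of identifications
\[
\Pi\colon P_-|_{U_-}\to P_+|_{U_+},\qquad \Ka\colon Q_-|_{U_-}\to Q_+|_{U_+}
\]
over open neighborhoods $U_\pm\supset L_\pm$, taking $L_-$ onto $L_+$, such that $\Xi_+\Pi=\Ka\Xi_-$ over $W=U_-\setminus L_-$, base maps included. To \emph{restrict} a square is to shrink $U_\pm$ and enlarge $L_\pm$.
\end{dfn}

Thus the four operators of a square are consistently identified over $W$. We always write
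\[
S=Q_-\oplus P_+,\qquad T=P_-\oplus Q_+.
\]
Elements of $\la(P)^*\otimes\la(Q)$ are written $p^{-1}q$ and have degree $\nu=|q|-|p|$. As in \cite[Rem.~2.11]{Up1}, the direct sum isomorphism for pairs is
\begin{equation}\label{sum}
p^{-1}q\otimes\tilde p^{-1}\tilde q\longmapsto\ep^{\nu|\tilde p|}(p\otimes\tilde p)^{-1}(q\otimes\tilde q).
\end{equation}

\subsection{Statement of results}\label{results}

\subsubsection{Excision}

\begin{thm}\label{main}
Let $\la$ be any index functor. Every square determines a canonical isomorphism \eqref{Ex} of graded torsors, with the following properties.
\begin{enumerate}
\item[\textup{(i)}] \textup{(Empty support.)} If $L_\pm=\emptyset$, then $\Ex$ takes $\la(\Xi_-)$ to $\la(\Xi_+)$.
\item[\textup{(ii)}] \textup{(Restriction.)} Restricting the square does not change $\Ex$.
\item[\textup{(iii)}] \textup{(Sums.)} For two squares with the same base maps, $\Ex$ commutes with \eqref{sum}.
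\item[\textup{(iv)}] \textup{(Functoriality.)} For composable isomorphisms between three relative pairs, $\Ex_{0+}\circ\Ex_{-0}=\Ex_{-+}$.
\item[\textup{(v)}] \textup{(Global excision.)} If $U_\pm$ are the whole spaces, then $\Ex(p^{-1}q)=(\la(\Pi)p)^{-1}(\la(\Ka)q)$.
\item[\textup{(vi)}] \textup{(Families.)} Fix the modules, open sets and base maps. Let the operators, parametrices and maps $(\Phi^i)^{\pm1}f$ vary norm continuously, and let the expressions required to lie in $\I$ by Definition~\textup{\ref{elliptic}} vary continuously in $\I$. Then $\Ex$ is continuous for all functors in Example~\textup{\ref{functors}}. For $\Det$ and $\Pf$ one may replace `continuous' by `smooth' or `holomorphic'.
\item[\textup{(vii)}] \textup{(Perturbations.)} $\Ex$ commutes with the isomorphisms $\la(1,1)$ obtained by changing the four operators by elements of $\I$.
\end{enumerate}
\end{thm}

For families of pseudo-differential operators with identifications of the appropriate depth, the hypothesis of (vi) holds locally in the parameter.

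\subsubsection{The determinant of cohomology}

Let $P=(E^\bullet,d)$ be an elliptic complex of classical pseudo-differential operators of order $m>0$ on a closed manifold. Its cohomology $\mathcal H$ defines the line $\Det P=\Lambda\mathcal H^{\rm ev}\otimes(\Lambda\mathcal H^{\rm odd})^*$. A \emph{metric} is a choice of bundle metrics and of a volume density. It determines the norm $|\cdot|$ on $\Det P$ coming from harmonic sections, and the \emph{Quillen norm}
\[
\|\cdot\|=t(P)\,|\cdot|,\qquad t(P)=\prod_q({\det}_\zeta\Delta_q)^{(-1)^qq/2}.
\]
Here $\Delta$ is $dd^\dagger+d^\dagger d$ plus the harmonic projection. Squares of complexes and their depth are defined as before, with one bundle isomorphism in each degree. Metrics on the four complexes are \emph{compatible} if all identifications preserve them.

\begin{thm}\label{quillen}
Every square of depth $n+1$ of real or complex elliptic complexes on closed $n$-manifolds determines a canonical linear isomorphism
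\[
\Ex\colon(\Det P_-)^*\otimes\Det Q_-\longrightarrow(\Det P_+)^*\otimes\Det Q_+,
\]
independent of metrics. It satisfies \textup{(ii)--(iv)} of Theorem~\textup{\ref{main}}, and also \textup{(i)} and \textup{(v)} when the identifications occurring there are chain maps. Moreover:
\begin{enumerate}
\item[\textup{(a)}] For complexes in degrees $0,1$ it is the isomorphism of Theorem~\textup{\ref{main}} for $\Det$. In the real case it then induces the one for $\mathrm{or}$.
\item[\textup{(b)}] It is an isometry for the Quillen norms of any compatible metrics.
\item[\textup{(c)}] It is holomorphic when the differentials and bundle isomorphisms vary holomorphically over fixed manifolds and base maps.
\end{enumerate}
\end{thm}

The depth cannot be lowered, even for scalar operators on one manifold.

\begin{thm}\label{sharp}
Let $X$ be a nonempty closed manifold of dimension $n\geq1$. There is no assignment of isomorphisms \eqref{Ex} for $\Det$ to all squares of depth $n$ on $X$ which satisfies \textup{(iv)}, satisfies \textup{(v)} for squares of depth $n+1$, and is $C^1$ in smooth finite-dimensional families.
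\end{thm}

\subsubsection{Specialization for complex geometry}

\begin{cor}\label{complex}
Let $U_1,U_2,V_1,V_2$ be complex manifolds with holomorphic vector bundles, identified over a common open subset $W$. Suppose each $X_{ij}=U_i\cup_WV_j$ is a compact complex manifold, and let $\la_{ij}$ be the determinant of cohomology of the glued bundle. Then there is a canonical isomorphism
\[
\la_{11}^*\otimes\la_{21}\longrightarrow\la_{12}^*\otimes\la_{22}.
\]
It preserves Quillen norms for all Hermitian metrics on the four pieces and their bundles that agree over $W$. The metrics need not be K\"ahler.
\end{cor}

\begin{proof}
The Dolbeault complexes form a square with supports $U_i\setminus W$. Apply Theorem~\ref{quillen}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proofmain}

\subsubsection{Cut-off endomorphisms}

\begin{lem}\label{transport}
Let $\Phi\colon P|_U\to P'|_{U'}$ be an identification and $b$ an endomorphism of $P$ supported in $U$. Then $\Phi b$, $b\Phi^{-1}$ and $\Phi b\Phi^{-1}$ are morphisms.
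\end{lem}

\begin{proof}
Choose $f,g\in C_c^\infty(U)$ with $f=1$ near the support of $b$ and $g=1$ near $\supp f$. By $b\Phi^{-1}$ we mean $b\Phi^{-1}g$, which is independent of $g$. Omitting superscripts,
\begin{gather*}
P'\Phi b\equiv gP'\Phi fb\equiv\Phi gPb\equiv\Phi bP,\\
Pb\Phi^{-1}\equiv bfP\Phi^{-1}g\equiv b\Phi^{-1}fP'g\equiv b\Phi^{-1}P'.
\end{gather*}
Combining the two computations gives the third claim.
\end{proof}

Let $P$ be elliptic over $X$, and let $L\subset U$ with $L$ compact and $U$ open. A \emph{cut-off} for $L\subset U$ is an endomorphism
\[
a=(u+k^0,u+k^1)=a^*
\]
of $P$, where $u\in C_c^\infty(U)$ equals $1$ near $L$ and $k^0,k^1$ are supported in $U\setminus L$. So $a$ is supported in $U$, and $1-a$ is supported in $X\setminus L$.

\begin{lem}\label{cutoff}
Cut-offs exist. If the type is not symmetric, the component $a^0=u+k^0$ may be prescribed.
\end{lem}

\begin{proof}
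Choose $\chi\in C_c^\infty(U\setminus L)$ equal to $1$ near the support of $k^0$ and near $\supp u\cap\supp(1-u)$. Write $1-\chi=f_0+f_1$ with $f_0=(1-\chi)(1-u)$ and $f_1=(1-\chi)u$. Then $f_0$ vanishes near the support of $a^0$, and $f_1$ vanishes near that of $1-a^0$. Pseudolocality gives
\[
f_0Pa^0G\equiv0=f_0u,\qquad f_1Pa^0G\equiv f_1=f_1u,
\]
and likewise with $f_0,f_1$ on the right. Hence
\begin{equation}\label{a1}
a^1=u+\chi(Pa^0G-u)\chi
\end{equation}
satisfies $a^1\equiv Pa^0G$, and so $a^1P\equiv Pa^0$. In a symmetric type, replace $a$ by $(a+a^*)/2$.
\end{proof}

\subsubsection{Automorphisms that act trivially}

An automorphism $g$ of $P$ acts on $\la(P)$ by an element $\la(g)\in\Gamma$. This defines a homomorphism to an abelian group. Put $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

\begin{lem}\label{commutator}
For an endomorphism $b=b^*$ of $P$, the automorphism $e^{bJ}$ of $P\oplus P$ has $\la(e^{bJ})=1$. Moreover, $-1$ acts on $\la(P)$ by $\ep^{\deg\la(P)}$.
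\end{lem}

\begin{proof}
With $\sigma=\diag(1,-1)$ we have $e^{bJ}=e^{bJ/2}\sigma e^{-bJ/2}\sigma^{-1}$, which is a commutator. For $b=\pi/2$ this gives $\la(J)=1$. The second claim follows because $J$ is the swap followed by $\diag(-1,1)$.
\end{proof}

\begin{lem}\label{local}
Let $\Phi\colon P|_W\to P'|_{W'}$ be an identification. Let $g=1+k$ be an automorphism of $P$ with $k$ supported in $W$. Then $g'=1+\Phi k\Phi^{-1}$ is an automorphism of $P'$, and $\la(g')=\la(g)$.
\end{lem}

\begin{proof}
Let $b$ be a cut-off for the support of $k$ inside $W$, so that $bk=kb=k$. By Lemma~\ref{transport},
\[
B=\begin{pmatrix}0&-b\Phi^{-1}\\ \Phi b&0\end{pmatrix}=-B^*
\]
is an endomorphism of $P\oplus P'$. Hence $r=e^{\pi B/2}$ is an automorphism. For $\kappa=k\oplus0$ we have $B^2\kappa=\kappa B^2=-\kappa$. Therefore $r\kappa=B\kappa$ and $\kappa r^{-1}=-\kappa B$, which gives
\[
r\kappa r^{-1}=-B\kappa B=0\oplus\Phi k\Phi^{-1}.
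\]
Thus $g\oplus1$ is conjugate to $1\oplus g'$.
\end{proof}

\subsubsection{Construction of the isomorphism}

Given a square, choose a cut-off $a$ of $P_-$ for $L_-\subset U_-$. Using Lemma~\ref{transport}, transport $a$ along $\Pi,\Ka$ and $1-a$ along $\Xi_\pm$. This gives cut-offs of all four operators, again denoted $a$. The two routes to $Q_+$ agree because $\Xi_+\Pi=\Ka\Xi_-$.

The endomorphism $s=\sin(\pi a/2)$ is divisible by $a$, so it is supported in $U_\pm$. Similarly $c=\cos(\pi a/2)$ is divisible by $1-a$, so it is supported outside $L_\pm$. We therefore have morphisms
\begin{equation}\label{rotation}
R(a)=\begin{pmatrix}\Xi_-^{-1}c&-\Pi^{-1}s\\ \Ka s&\Xi_+c\end{pmatrix}\colon S\to T,
\qquad
\begin{pmatrix}\Xi_-c&\Ka^{-1}s\\ -\Pi s&\Xi_+^{-1}c\end{pmatrix}\colon T\to S.
\end{equation}
They are mutually inverse, since $c^2+s^2=1$ and $cs$ is supported in $W$, where the identifications commute. In a symmetric type they are adjoint. So $R(a)$ is an isomorphism. It preserves $H_c(W)^{\oplus2}$, where it equals $e^{\pi aJ/2}$.

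\begin{lem}\label{independent}
The map $\la(R(a))$ does not depend on $a$.
\end{lem}

\begin{proof}
Let $a'$ be another cut-off. Consider the automorphisms
\[
g=R(a)^{-1}R(a')\ \text{ of } S,\qquad g'=e^{-\pi aJ/2}e^{\pi a'J/2}\ \text{ of } P_-\oplus P_-.
\]
Regard both sums as operators over disjoint unions, identified over $W\sqcup W$. Outside a compact subset of $W$, the cut-offs are locally both $0$ or both $1$. So $g-1$ and $g'-1$ are supported in $W\sqcup W$, where they correspond. Lemmas~\ref{local} and~\ref{commutator} give $\la(g)=\la(g')=1$.
\end{proof}

Since $\la(R)$ preserves degrees, both pairs have the same degree $\nu$. Define
\[
\Ex(p_-^{-1}q_-)=\ep^{\nu|p_+|}\,p_+^{-1}q_+
\quad\text{whenever}\quad
\la(R)(q_-\otimes p_+)=p_-\otimes q_+.
\]

\subsubsection{Verification of the properties}

For (i), take $a=0$. A cut-off for a restricted square, or for perturbed operators, is also one for the original square. This proves (ii) and (vii).

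For (v), take $a=1$, so that $R(x,y)=(-\Pi^{-1}y,\Ka x)$. The swap and the minus sign contribute $\ep^{|p||q|+|p|}=\ep^{\nu|p|}$ by Lemma~\ref{commutator}. This cancels the sign in the definition of $\Ex$.

For (iii), use $a\oplus\tilde a$, built from the same $u$. Its rotation is $R\oplus\tilde R$ up to the order of the summands, so it maps
\[
q_-\tilde q_-p_+\tilde p_+\longmapsto\ep^{\tilde\nu|p_+|+\nu|\tilde p_-|}\,p_-\tilde p_-q_+\tilde q_+.
\]
Both composites of $\Ex$ with \eqref{sum} then carry the exponent $\nu|p_+|+\nu|\tilde p_+|+\tilde\nu|\tilde p_+|$.

For (iv), use one cut-off $a$, transported to all six operators. We compare two isomorphisms
\[
R_{0+}R_{-0},\ \ R_{-+}R'\colon\ Q_-\oplus P_0\oplus P_+\longrightarrow P_-\oplus P_0\oplus Q_+.
\]
Each factor acts on two of the summands, and $R'$ is the rotation $R(a)$ of the square $(P_0,1,P_0)\to(P_+,1,P_+)$. That square is a restriction of one with empty support, so $\la(R')=1$ by Lemma~\ref{independent}. Where $a=0$, both composites equal $\diag(\Xi_-^{-1},1,\Xi_+)$. Where $a=1$, both are
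\[
(x,y,z)\longmapsto(-\Pi_{-0}^{-1}y,\,-\Pi_{0+}^{-1}z,\,\Ka_{-+}x).
\]
Their quotient is thus an automorphism $g$ with $g-1$ supported in three copies of $W$. As in Lemma~\ref{independent}, it transports to an automorphism of $P_-^{\oplus3}$ that is a product of four factors $e^{\pm\pi aJ/2}$, each acting on two summands. Hence $\la(g)=1$, and
\[
\la(R_{0+}R_{-0})=\la(R_{-+}).
\]
Now suppose $\la(R_{-0})(q_-p_0)=p_-q_0$ and $\la(R_{0+})(q_0p_+)=p_0q_+$. Moving the middle factor $p_0$ out of the way gives $\la(R_{-+})(q_-p_+)=\ep^{\nu|p_0|}p_-q_+$. So both sides of (iv) send $p_-^{-1}q_-$ to $\ep^{\nu|p_0|+\nu|p_+|}p_+^{-1}q_+$.

For (vi), use \eqref{a1} with $a^0=u$ and with $u,\chi$ fixed. The construction involves only sums, products, adjoints and entire power series. So $R$ has the stated regularity in the operator norm, and $TR^0-R^1S$ has it in $\I$. The transport in Example~\ref{functors} then has the same regularity; for $\Det$ and $\Pf$ this follows from \eqref{chart} below.\qed

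\section{Determinant lines and Quillen metrics}\label{lines}

Throughout this section $\I=\mathcal L^1$.

\subsection{Perturbation isomorphisms}\label{pert}

We recall the canonical isomorphism $\Det P\to\Det P'$ for $P\equiv P'$, due to Carey--Pincus~\cite{CaPi}. Choose $N\subset H^0$ closed of finite codimension and $F\subset H^1$ finite-dimensional, such that the induced map $P_N\colon N\to H^1/F$ is invertible. Eliminating this block leaves a Schur complement $H^0/N\to F$ with the same kernel and cokernel as $P$. This gives the usual charts
\[
\iota_P\colon\Det P\longrightarrow\Lambda(H^0/N)\otimes(\Lambda F)^*
\]
of the determinant bundle; see \cite{Zin} for signs. For $P'\equiv P$ close to $P$, take
\begin{equation}\label{chart}
\det(P'_NP_N^{-1})\cdot\iota_{P'}^{-1}\iota_P\colon\Det P\longrightarrow\Det P'.
\end{equation}
Two charts have a common refinement, with smaller $N$ and larger $F$. Refining changes $\iota_P$ by the determinant of the intermediate Schur complement, and by Schur's formula this cancels in \eqref{chart}. So \eqref{chart} is independent of the chart. It is clearly transitive, and hence defines a flat structure over the contractible space $P+\mathcal L^1$. Its parallel transport is the perturbation isomorphism. This commutes with exact intertwiners and with direct sums, so $\Det$ is an index functor.

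For $\Pf$, choose $N$ such that the restriction $P_N$ of the form is invertible, and use the resulting chart $\iota_P\colon\Pf P\to\Lambda(H^0/N)$. Replace the determinant in \eqref{chart} by its square root near $1$. The same argument applies, with Schur's formula for Pfaffians.

\begin{lem}\label{pertfacts}
Write $1_P$ for the canonical element of $\Det P$ when $P$ is invertible.
\begin{enumerate}
\item[\textup{(i)}] For invertible $P\equiv P'$, the perturbation isomorphism is $1_P\mapsto\det(P'P^{-1})1_{P'}$.
\item[\textup{(ii)}] An automorphism $(g^0,g^1)$ with $g^i\equiv1$ acts by $\det g^0/\det g^1$.
\item[\textup{(iii)}] For partial isometries $P\equiv P'$, the perturbation isomorphism preserves the norms induced by the Hilbert spaces.
\end{enumerate}
\end{lem}

\begin{proof}
Over $\C$, part (i) follows from \eqref{chart} along a path of invertible operators. The real case follows by complexifying. For (ii) and (iii) we may assume that the index is zero, after adding a zero map between finite-dimensional spaces. In (ii) we then perturb $P$ to be invertible and use (i). In (iii), adding to $P$ a unitary $\Ker P\to\Ker P^\dagger$ preserves norms, by the chart $N=(\Ker P)^\perp$, $F=\Ker P^\dagger$. So we may assume that $P,P'$ are unitary, and use (i).
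\end{proof}

\subsection{Invertible squares}

We denote squares by bold letters. By pseudolocality, two squares can be multiplied termwise if the target modules and identifications of one are the source modules and identifications of the other. If all four operators of $\mathbf A$ are invertible, Lemma~\ref{pertfacts}(i) gives $\Det(R)1_S=e(\mathbf A)1_T$, where
\begin{equation}\label{number}
e(\mathbf A)=\det\bigl(R(a^1)^{-1}\,T\,R(a^0)\,S^{-1}\bigr).
\end{equation}
Here $R(a^i)$ is the matrix \eqref{rotation} formed from the single operator $a^i$.

\begin{lem}\label{product}
Let $\mathbf A,\mathbf B$ be invertible squares and $\mathbf D$ any square. Whenever the products are defined,
\[
e(\mathbf{BA})=e(\mathbf B)e(\mathbf A),\qquad
\Ex(\mathbf{BDA})=e(\mathbf A)e(\mathbf B)\Ex(\mathbf D).
\]
In the second formula, $\Det(BDA)$ is identified with $\Det D$ by $(A,B^{-1})$.
\end{lem}

\begin{proof}
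By Lemma~\ref{cutoff} we can choose $a^0,a^1,\ldots$ successively, so that consecutive pairs are cut-offs for the factors. The first and last then form a cut-off for the product. The first formula now follows from \eqref{number}.

For the second, put $R^i=R(a^i)$, and let subscripts $S,T$ denote the two sums. The identification turns $(R^0,R^3)$ into $(R^1g^0,R^2g^1)$, where
\[
g^0=(R^1)^{-1}A_TR^0A_S^{-1},\qquad (g^1)^{-1}=B_S^{-1}(R^3)^{-1}B_TR^2.
\]
These have determinants $e(\mathbf A)$ and $e(\mathbf B)$. Apply Lemma~\ref{pertfacts}(ii).
\end{proof}

\begin{lem}\label{sobolev}
For pseudo-differential squares of depth $n+1$, the isomorphism $\Ex$ does not depend on the Sobolev order.
\end{lem}

\begin{proof}
Use \eqref{a1} with $a^0=u$ and a pseudo-differential parametrix, so that $R$ acts on every Sobolev space. After adding a finite-dimensional zero map to $S$ and $T$ and perturbing them by smoothing operators, we may assume that they are invertible. The operator in \eqref{number} then lies in $1+\mathcal L^1$ on every Sobolev space.

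An operator that is compact on two densely nested spaces has the same nonzero eigenvalues and algebraic multiplicities on both. Indeed, on passing to the larger space the relevant kernels can only grow and the cokernels can only shrink, while the index stays zero. By Lidskii's theorem the determinants agree.
\end{proof}

\subsection{Zeta determinants}

We use the following results of Seeley~\cite{See2}. Let $A$ be an invertible classical elliptic operator of order $m>0$ on a closed $n$-manifold. Suppose some ray from $0$ avoids the spectra of $A$ and of its principal symbol. Then the powers $A^z$ form a holomorphic group of classical operators of order $mz$. Over any open set, the first $j$ homogeneous terms of $A^z$ are determined by the first $j$ terms of $A$. The function $\Tr A^z$ extends meromorphically from $\operatorname{Re}z<-n/m$ and is regular at $0$. By definition, its derivative at $0$ is $\log{\det}_\zeta A$.

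\begin{prop}\label{zeta}
Let $\mathbf A$ be a square of depth $n+1$ of such operators, with a common ray and with $\Phi^0=\Phi^1$ for each identification. Then
\[
e(\mathbf A^z)=\exp\bigl(z(\log{\det}_\zeta T-\log{\det}_\zeta S)\bigr)\qquad\text{for all }z\in\R.
\]
\end{prop}

\begin{proof}
Choose $u,\chi$ as in Lemma~\ref{cutoff} and put $\rho=R(u)$. For $k$ supported in $W$, let $\rho'(k)$ be the derivative of $R(u+tk)$ at $t=0$. Using the operator $A=P_-$, define
\[
k_z=\chi[A^z,u]A^{-z}\chi,\qquad l_z=\chi[A^z,u]\chi.
\]
We work on $L^2$ and in the half-plane $\operatorname{Re}z<1/m$. There $k_z$ and $l_z$ are bounded and holomorphic. Write $\approx$ for equality up to a family that is holomorphic in trace norm. Families of order $mz-n-1$ are $\approx0$. So pseudolocality and Seeley's theorem show that each of the four operators $A$ satisfies
\[
A^zuA^{-z}\approx u+k_z,\qquad [A^z,u]\approx l_z.
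\]
Consider the two families
\[
M(z)=R(u+k_z)^{-1}T^z\rho S^{-z},\qquad
N(z)=\rho^{-1}T^z\rho-S^z-\rho^{-1}\rho'(l_z).
\]

We claim that $M\approx1$ and $N\approx0$. Each entry of $\rho$ has the form $\pm\Phi F(u)$. Here $F(t)$ is $\cos(\pi t/2)$ or $\sin(\pi t/2)$, and $\Phi$ identifies two of the operators, say $A$ and $B$. Let $f$ be compactly supported in the domain of $\Phi$ and equal to $1$ near the supports of $F(u)$ and $\chi$. By Seeley's theorem, $B^z\Phi F(u)-\Phi fA^zF(u)$ has order $mz-n-1$. Hence
\begin{gather*}
B^z\Phi F(u)A^{-z}\approx\Phi fF(A^zuA^{-z})\approx\Phi F(u+k_z),\\
B^z\Phi F(u)-\Phi F(u)A^z\approx\Phi f[A^z,F(u)]=\Phi fF'_u([A^z,u])\approx\Phi F'_u(l_z).
\end{gather*}
Here $F'_u$ is the derivative at $u$ of the map $b\mapsto F(b)$ on operators. The equality in the second line is the Leibniz rule applied to the power series of $F$. This proves the claim.

For $\operatorname{Re}z<-n/m$ all three terms of $N(z)$ are trace class, and so is $l_z$. The last term is supported in $W$, where Duhamel's formula gives
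\[
\rho^{-1}\rho'(l_z)=\frac\pi2\int_0^1e^{-t\pi uJ/2}\,l_zJ\,e^{t\pi uJ/2}\,dt.
\]
Its trace is $\frac\pi2\Tr(l_zJ)=0$. So $\Tr N(z)=\Tr T^z-\Tr S^z$ for these $z$, and analytic continuation gives
\[
\Tr N'(0)=\log{\det}_\zeta T-\log{\det}_\zeta S.
\]
Both $k_z$ and $l_z$ vanish at $z=0$ and have derivative $\chi[\log A,u]\chi$ there. Differentiating on smooth sections, we find
\[
M'(0)=\rho^{-1}(\log T)\rho-\log S-\rho^{-1}\rho'\bigl(\chi[\log A,u]\chi\bigr)=N'(0).
\]
Finally, $e(\mathbf A^z)=\det M(z)$ for real $z$ by \eqref{number}. By Lemmas~\ref{product} and~\ref{sobolev} this is a homomorphism in $z$, so it equals $\exp(z\Tr M'(0))$.
\end{proof}

\subsection{Proof of Theorem~\ref{quillen}}

\subsubsection{Definition and independence of the metric}

Complete the sections of $E^q$ in the Sobolev norm of order $-qm$. A \emph{splitting} is a pseudo-differential operator $h$ of degree $-1$ and order $-m$ with
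\[
h^2=0,\qquad hdh=h,\qquad dhd=d.
\]
Then $\pi_1=dh$, $\pi_2=1-dh-hd$ and $\pi_3=hd$ are complementary idempotents, and the image of $\pi_2$ represents the cohomology. The operator $D=d+h$ from even to odd degrees is elliptic, with parametrix $d+h$. Its kernel is $\mathcal H^{\rm ev}$ and its cokernel is $\mathcal H^{\rm odd}$, so $\Det D=\Det P$.

After restricting the square, compatible metrics exist. Indeed, choose one for $P_-$, transport it to $Q_-$ and $P_+$, and extend by partitions of unity. The two transports to $Q_+$ then agree over $W$ and glue. For compatible metrics the symbol calculus shows that the operators $\Delta$, and the splittings $h=d^\dagger\Delta^{-1}$, also correspond to depth $n+1$. For any splittings that correspond to this depth, the operators $D$ form a square, and we define $\Ex=\Ex(\mathbf D)$.

Let $h'$ be a second such choice, and put $g=dh+\pi_2'\pi_2+h'd$. Then
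\[
gd=d=dg,\qquad gh=h'dh=h'g,\qquad g=1+\sum_{i<j}\pi_ig\pi_j.
\]
So $D'=gDg^{-1}$, and $g$ induces the identity on cohomology. In each degree, $g$ is a product of invertible squares $1+x$ with $x=\pi_ix\pi_j$ and $i\ne j$. Conjugation by $1+\pi_i$ takes $1+x$ to $1+2x=(1+x)^2$. Hence $e(1+x)=1$, and Lemma~\ref{product} gives $\Ex(\mathbf D')=\Ex(\mathbf D)$.

Properties (i)--(v) now follow from Theorem~\ref{main}. For a complex in degrees $0,1$ we have $D=d$. A cut-off modulo $\mathcal L^1$ is one modulo $\mathcal K$, and the perturbation isomorphism induces fiber transport on orientations. This proves (a).

\subsubsection{The isometry}

Take compatible metrics and $h=d^\dagger\Delta^{-1}$. Then
\[
D=BD_0A,\qquad D_0=(d+d^\dagger)\Delta^{-1/2},\quad
A=\bigoplus_{q\text{ even}}\Delta_q^{-q/2},\quad B=\bigoplus_{q\text{ odd}}\Delta_q^{q/2}.
\]
The operator $D_0$ is a partial isometry of $L^2$-spaces. For it, the cut-off \eqref{a1} with $a^0=u$ and $G=D_0^\dagger$ has self-adjoint components, so $R(a^0)$ and $R(a^1)$ are unitary. By Lemma~\ref{pertfacts}(iii), $\Ex(\mathbf D_0)$ preserves the norms $|\cdot|$.

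The operators $A,B$ are the identity on harmonic sections. By Lemma~\ref{product} and Proposition~\ref{zeta}, the map $\Det S\to\Det T$ for $\mathbf D$ therefore multiplies $|\cdot|$ by
\[
e(\mathbf A)e(\mathbf B)=\prod_q\left(\frac{{\det}_\zeta\Delta_{q,T}}{{\det}_\zeta\Delta_{q,S}}\right)^{-(-1)^qq/2}=\frac{t(S)}{t(T)}.
\]
So it preserves $\|\cdot\|$, which proves (b).

\subsubsection{Holomorphy}

Recall how the holomorphic structure on the lines $\Det P_y$ is defined. One takes a holomorphic family of finite-dimensional subcomplexes $F_y$ with the same cohomology, and identifies $\Det P_y$ with $\Lambda F_y^{\rm ev}\otimes(\Lambda F_y^{\rm odd})^*$. We fix signs by taking this identification to be the perturbation isomorphism on $F_y$ from $d_y+h_y^F$ to $0$, where $h_y^F$ is any splitting of $F_y$.

Let $h$ be compatible splittings at $y_0$. For $y$ near $y_0$, use the standard homological perturbation formula
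\[
h_y=h\bigl(1+(d_y-d_{y_0})h\bigr)^{-1}=\bigl(1+h(d_y-d_{y_0})\bigr)^{-1}h.
\]
If the bundle isomorphisms vary, we first make them constant near $y_0$. To do this, restrict the square and cut off their variations to bundle automorphisms close to $1$, holomorphic in $y$. This fixes $\Xi_-$ and $\Pi$, after which the variations of $\Xi_+$ and $\Ka$ agree over $W$ and glue to an automorphism for $Q_+$.

The operators $h_y$ are then holomorphic and correspond to depth $n+1$. They satisfy $h_y^2=0$ and $h_yd_yh_y=h_y$. So $\pi_y=1-d_yh_y-h_yd_y$ is a holomorphic family of finite-rank smoothing projections onto subcomplexes $F_y$ as above. The operator $d_y(1-\pi_y)+h_y$ has kernel $F_y^{\rm ev}$ and cokernel $F_y^{\rm odd}$. Its excision isomorphism is holomorphic by Theorem~\ref{main}(vi).

On the other hand, $h_y+h_y^F\pi_y$ is a splitting of $d_y$. The resulting operator $D$ differs from the previous one by $(d_y+h_y^F)\pi_y$. By Theorem~\ref{main}(vii), the two excision isomorphisms correspond under the identifications above. This proves (c).\qed

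\subsection{Proof of Theorem~\ref{sharp}}

The obstruction is the familiar anomaly of the trace in order $-n$, compare Kontsevich--Vishik~\cite{KoVi}. Suppose such an assignment exists. Let $B$ be a scalar operator of order $-n$ with $1+B$ invertible. The identity maps form a square of depth $n$,
\[
(1,\emptyset,1)\longrightarrow(1,\emptyset,1+B),
\]
with support $X$. In the canonical bases its excision isomorphism is a number $\delta(B)$. By (v) and Lemma~\ref{pertfacts}(i), $\delta(B)=\det(1+B)$ if $B$ is smoothing. By (iv) and (v), $\delta(\phi^*B)=\delta(B)$ for every diffeomorphism $\phi$ of $X$.

Put $\tau(B)=\frac{d}{ds}\delta(sB)|_{s=0}$. By the $C^1$ hypothesis, $\tau$ is $\R$-linear and continuous along smooth families. It is invariant under diffeomorphisms and equals $\Tr$ on smoothing operators.

Take a chart $\R^n\subset X$ and $\psi\in C_c^\infty(\R^n)$ with $\psi=1$ near $0$. For $f\in C_c^\infty(\R^n)$, the kernel
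\[
f(x)\,\psi(x-y)\log|x-y|\,dy
\]
defines a classical operator $B_f$ of order $-n$. Let $\ell(f)=\tau(B_f)$. On any compact set, a map $\phi(x)=\mu x+b$ with $\mu>0$ agrees with a diffeomorphism of $X$. The operator $\phi^*B_f-B_{\mu^nf\circ\phi}$ has a smooth kernel, equal to $\mu^nf(\phi(x))\log\mu$ on the diagonal. Therefore
\begin{equation}\label{anomaly}
\ell(f)=\ell(\mu^nf\circ\phi)+\log\mu\int f.
\end{equation}
For $\mu=1$, this says that $\ell$ vanishes on difference quotients. These extend to smooth families through $\partial_if$, so $\ell(\partial_if)=0$. Every test function of integral zero is a sum of such derivatives. In particular $\ell(f-\mu^nf\circ\phi)=0$, which contradicts \eqref{anomaly} when $\mu\ne1$ and $\int f\neq0$.\qed

\section{Elliptic symbol families}\label{symbols}

Now let $\I=\mathcal K$ and $\la\in\{\mathrm{or},\mathrm{pf},\mathrm{sp}\}$. We use the symbol families of \cite{Up1}. In the skew-adjoint case we take identifications with $\Phi^0=\Phi^1$, as in \cite[Def.~2.1]{Up2}.

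\begin{cor}\label{upmeier}
Theorem~\textup{\ref{main}} yields excision isomorphisms for elliptic symbol families that have all seven properties listed in \textup{\cite[Th.~2.10]{Up1}}.
\end{cor}

\begin{proof}
Represent the symbols by operators $H^{m/2}\to H^{-m/2}$ on half-densities. For compactly supported symbols of order zero on an open manifold, use its one-point compactification. We obtain a square, and by Theorem~\ref{main}(vii) its excision isomorphism is independent of the representatives. Properties (i)--(v) of \cite{Up1} are ours.

Property (vi) of \cite{Up1} is continuity when the open sets and the diffeomorphism $\phi_z$ also vary. Near a parameter $z_0$ we may fix $L_-$ and $U_-$, by (ii). After shrinking $U_-$, the maps $\phi_z\phi_{z_0}^{-1}$ extend to global diffeomorphisms close to the identity. Global identifications act continuously \cite[Cor.~2.9]{Up1}, so (iv) and (v) reduce the claim to our (vi).

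Property (vii) of \cite{Up1} is compatibility with reduction of order. Let $\Delta_0$ and $\Delta_1$ be $P^\dagger P$ and $PP^\dagger$ plus the projections onto their kernels. Reduction of order is induced by
\[
(\Delta_0^{1/4},\Delta_1^{-1/4})\colon P\longrightarrow P\Delta_0^{-1/2},
\]
which is the identity on kernel and cokernel. Modulo $\mathcal K$, the pair $(u,u)$ is a cut-off for both operators; let $\rho$ be its rotation. The two rotations to be compared are the ends of the norm continuous path of isomorphisms
\[
(\Delta_0^t\rho\Delta_0^{-t},\ \Delta_1^{-t}\rho\Delta_1^t),\qquad 0\leq t\leq1/4.
\]
Since $\Gamma$ is discrete, they induce the same map.
\end{proof}

These seven properties do not determine $\Ex$, contrary to the wording of \cite[Th.~2.10]{Up1}. For $\la=\mathrm{or}$ on closed manifolds $X_\pm$, all of them survive multiplication by $(-1)^{\nu(b_0(X_+)-b_0(X_-))}$, where $b_0$ counts connected components. One further normalization is enough:
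\begin{enumerate}
\item[(N)] If the four symbols have order zero and compact support in $U_\pm$, then $\Ex$ is given by $\Pi$, $\Ka$ and extension by zero.
\end{enumerate}

\begin{prop}
The isomorphisms of Corollary~\textup{\ref{upmeier}} are the only ones satisfying the seven properties and \textup{(N)}.
\end{prop}

\begin{proof}
In the situation of (N), choose compactly supported representatives that correspond exactly under $\Pi,\Ka$, and take $u=1$ near their supports. Then $\rho$ intertwines $S$ and $T$ exactly. On kernels and cokernels it is the matrix $R(1)$. So (N) follows in the same way as (v).

For uniqueness we may assume that the order is zero. We use the deformation of \cite[Prop.~2.14]{Up1}. Put $\check p=-p^\dagger$ and $\eta=1$, except that for $\mathrm{pf}$ we put $\check p=-p$ and $\eta=-1$. With $\beta=t(1-u)$ and $0\leq u\leq 1$, the symbols
\[
\sigma_t(p,\Xi,q)=\begin{pmatrix}(1-\beta)\check p&\eta\beta\,\Xi^{0\dagger}\\ \beta\,\Xi^1&(1-\beta)q\end{pmatrix},\qquad 0\leq t\leq1,
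\]
have the given type. They are elliptic, since $\sigma_t^\dagger\sigma_t$ is block diagonal and positive definite. The pairs
\[
\bigl(\sigma_t(p_\pm,1,p_\pm),\ 1\oplus\Xi_\pm,\ \sigma_t(p_\pm,\Xi_\pm,q_\pm)\bigr)
\]
form a deformation of squares. At $t=1$ the excision isomorphism is fixed by (N). At $t=0$ the square is the sum of the given one and one with empty support. The properties for deformations, sums and empty support therefore determine $\Ex$.
\end{proof}

Every map in Upmeier's construction commutes with extension by zero \cite[Th.~2.8(iv), Cor.~2.9]{Up1}, so his isomorphism satisfies (N). Hence it equals ours for $\mathrm{or}$ and $\mathrm{sp}$, where the conventions agree. In particular, Theorem~\ref{quillen}(a) lifts his isomorphism of orientation torsors to an isometry of determinant lines.

\end{document}
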